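\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{\large\bf A short construction of modified wave operators\\
without loss of regularity for long range Hartree equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ginibre and Velo have constructed solutions of the Hartree equation with potential $|x|^{-\gamma}$, $1/3<\gamma<1/2$, which have a prescribed asymptotic state in $FH^\rho$, $2-5\gamma/2<\rho<n/2$, and are as regular as that state. We give a short self-contained proof of their theorem, with the same phase, the same uniqueness class and a slightly better growth estimate. The main estimate comes from one interpolation inequality applied to the continuity equation. The solution is then obtained by a contraction on the potential.
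\end{abstract}

\noindent 2020 MSC: Primary 35P25. Secondary 35B40, 35Q55.

\noindent Key words: Hartree equation, modified wave operators, continuity equation.

\section{Introduction}

We consider the Hartree equation
\begin{equation}\label{hartree}
i\partial_tu=-\tfrac12\Delta u+g(u)u,\qquad g(u)=G|u|^2,\qquad Gm=\kappa\,|x|^{-\gamma}\star m,
\end{equation}
in space dimension $n\ge2$, with $\kappa\in\R$. For $0<\gamma\le1$ the interaction has long range, and the free asymptotic behaviour must be corrected by a divergent phase. To define modified wave operators, one has to construct, for large times, a solution with such a behaviour and a given asymptotic state.

Ginibre and Velo did so in \cite{GVa,GVb}, obtaining solutions less regular than the asymptotic state. Nakanishi \cite{Na,Nb} removed that loss for $1/2<\gamma\le1$ by exploiting the local conservation of mass. Ginibre and Velo recovered his result for $1/2<\gamma<1$ by an energy method \cite{GV1}, and then reached the range $1/3<\gamma<1/2$ in \cite{GV2}. (For the converse problem, which starts from small initial data, see the recent work \cite{HX} on $n=3$, $\gamma\le1/2$.) Our purpose is to give a simpler proof of the main result of \cite{GV2}.

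We first recall the parametrization of \cite{GV2}. Let $F$ be the unitary Fourier transform, $U(t)=\exp(it\Delta/2)$ and $\widetilde w(t)=U(-t)w(t)$. The pseudoconformal inversion $w\mapsto w_c$ is the involution defined by either of the equivalent relations
\begin{equation}\label{inv}
w(t,x)=(it)^{-n/2}e^{ix^2/2t}\,\overline{w_c}(1/t,x/t),\qquad
\widetilde w(t)=\overline{F\widetilde w_c(1/t)}.
\end{equation}
It exchanges $t=\infty$ with $t=0$ and turns \eqref{hartree} into
\begin{equation}\label{uc}
i\partial_tu_c=-\tfrac12\Delta u_c+t^{\gamma-2}g(u_c)u_c .
\end{equation}
Fix a smooth function $\chi:\R^+\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. With $\omega=(-\Delta)^{1/2}$, and for any real vector field $b$, set
\[
\chi_L=\chi(\omega t^{1/2}),\qquad \chi_S=1-\chi_L,\qquad B_b=b\cdot\nabla+\tfrac12(\nabla\cdot b).
\]
Given $v_0\in H^\rho$, define $\varphi_0$, $v_a$ and $\varphi$ for $0<t\le1$, in that order, by
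\begin{align}
\partial_t\varphi_0&=t^{\gamma-2}\chi_Lg(v_0), & \varphi_0(1)&=0, & s_0&=\nabla\varphi_0,\label{phi0}\\
\partial_tv_a&=B_{s_0}v_a, & v_a(0)&=v_0,\label{va}\\
\partial_t\varphi&=t^{\gamma-2}\chi_Lg(v_a)+\tfrac12|s_0|^2, & \varphi(1)&=0, & s&=\nabla\varphi.\label{phi}
\end{align}
Lemma \ref{Lphase} shows that these definitions make sense. The substitution
\begin{equation}\label{gauge}
u_c=e^{-i\varphi}v
\end{equation}
transforms \eqref{uc} into
\begin{equation}\label{eqv}
\partial_tv=\tfrac i2\Delta v+B_sv-iW(v)v,
\end{equation}
with the real potential
\begin{equation}\label{W}
W(v)=t^{\gamma-2}\chi_SG|v|^2+t^{\gamma-2}\chi_LG\big(|v|^2-|v_a|^2\big)+\tfrac12\big(|s|^2-|s_0|^2\big).
\end{equation}

We have to solve \eqref{eqv} with $v(0)=v_0$. The difficulty is to show that the middle term of \eqref{W} is integrable at $t=0$. Like \cite{Na,Nb,GV1,GV2}, we start from the continuity equation, and like \cite{GV1,GV2}, we use energy estimates in $H^\rho$. The proof differs from that of \cite{GV2} in three respects.

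(i) In \cite[Lemmas 2.6--2.8]{GV2} the continuity equation is substituted into itself, and the resulting terms are estimated one by one in several norms. We make no expansion. The equation has the form $\partial_tm=\nabla\cdot(sm+j)$, and we estimate $m$ two derivatives below a norm in which it is known to be bounded. By interpolation, the derivative lost in $\nabla\cdot(sm)$ costs only a square root. This gives an inequality $y\le C(t^\gamma y^{1/2}+t^{2\gamma})$, and hence the required bound $y\le Ct^{2\gamma}$ (Lemma \ref{Lkey}).

(ii) We take the potential as the unknown of the fixed point problem, as is often done for mean field equations. The linear equation to be solved then has coefficients which are integrable in time, and the Galerkin method solves it directly from $t=0$. The same statement provides $v_a$. The passage from positive to zero initial time, with its H\"older estimate in time and its separate continuity argument \cite[Propositions 3.1--3.4]{GV2}, is not needed.

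(iii) We measure all coefficients in one algebra, defined through the Fourier transform. The product and commutator estimates then follow from the Schwarz and Young inequalities, and the Besov space estimates of \cite{GV1} are not needed.

Let $FH^\rho$ be the space with norm $\|F^{-1}u\|_{H^\rho}$. All equations are understood in the sense of distributions.

\begin{proposition}\label{main}
Let $1/3<\gamma<1/2$ and $2-5\gamma/2<\rho<n/2$. Given $u_0\in FH^\rho$, put $a_0=\|u_0\|_{FH^\rho}$ and $v_0=\overline{Fu_0}$, and define $\varphi$ by \eqref{phi0}--\eqref{phi}. For some $T_\infty\ge1$, the equation \eqref{hartree} has exactly one solution $u$ on $[T_\infty,\infty)$ for which the function $v_c$ given by \eqref{inv} and \eqref{gauge} satisfies
\begin{equation}\label{class}
\widetilde v_c\in\cC([T_\infty,\infty),FH^\rho),\qquad
\lim_{t\to\infty}\|\widetilde v_c(t)-u_0\|_{FH^\rho}=0 .
\end{equation}
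Moreover $\widetilde u\in\cC([T_\infty,\infty),FH^\rho)$ and, with $C$ independent of $u_0$,
\begin{equation}\label{growth}
\|\widetilde u(t)\|_{FH^\rho}\le Ca_0\big(1+a_0^2\,t^{1-\gamma}\big)^{\rho}\qquad(t\ge T_\infty).
\end{equation}
\end{proposition}

This contains Proposition 1.1 of \cite{GV2}, where \eqref{growth} appears with the larger right hand side $Ca_0(1+a_0^2(1+a_0^2)t^{1-\gamma})^{1+[\rho]}$, $[\rho]$ being the integral part of $\rho$.

Section 2 contains the basic inequalities and the estimate for the continuity equation. In Section 3 we solve the linear equation and estimate the phase. In Section 4 we solve \eqref{eqv} and deduce Proposition \ref{main}. No result of the papers quoted above is used.

\section{Notation and basic estimates}

We write $\hat f=Ff$, $\|\cdot\|$ for the $L^2$ norm and $\|\cdot\|_1$ for the $L^1$ norm. From now on $\gamma$ and $\rho$ are as in Proposition \ref{main}, and $0<t\le T\le1$. Since $\gamma>1/3$, we can fix $r$ with
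\[
2-5\gamma/2<r<\min(\rho,\,1+\gamma/2).
\]
We set $\theta=1+\gamma/2-r$ and $\delta=3\gamma-1-\theta=r-(2-5\gamma/2)$. Then
\begin{equation}\label{param}
1/2<r<n/2,\qquad 0<\theta<\gamma<1/2,\qquad 0<\delta<\gamma-\theta .
\end{equation}
Constants $C$ depend only on $n,\kappa,\gamma$ and the Sobolev exponents involved.

Potentials, phases and velocity fields will be measured in the Banach space $A\subset L^\infty$ with norm
\[
\|f\|_A=\|\hat f\|_1+\|\omega^{n/2}f\| .
\]
The Young inequality gives $\|fh\|_A\le C\|f\|_A\|h\|_A$. The operator $\chi_L$ has norm at most $1$ in $A$ and is strongly continuous in $t$. Densities and currents will be measured by
\[
N_k(m)=\|\omega^{2r-k-n/2}m\|,\qquad k=0,1,2 .
\]
In Fourier variables one sees at once that
\begin{equation}\label{interp}
N_2(\nabla\cdot j)\le N_1(j),\qquad N_1(m)^2\le N_0(m)\,N_2(m).
\end{equation}

The first lemma consists of classical product estimates (see \cite[Chapter 2]{BCD}) and a commutator estimate of Kato--Ponce type \cite{KP}. We include the short proof.

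\begin{lemma}\label{Lprod}
The following estimates hold:
\begin{align}
\|\omega^{\sigma_1+\sigma_2-n/2}(fh)\|&\le C\|\omega^{\sigma_1}f\|\,\|\omega^{\sigma_2}h\| &&(\sigma_1,\sigma_2<n/2,\ \sigma_1+\sigma_2>0),\label{prod}\\
\|\omega^\sigma(fh)\|&\le C\|f\|_A\|\omega^\sigma h\| &&(|\sigma|<n/2),\label{mult}\\
\|[\omega^\sigma,B_b]h\|&\le C\|\nabla b\|_A\|\omega^\sigma h\| &&(0\le\sigma<n/2).\label{comm}
\end{align}
\end{lemma}

\begin{proof}
Put $\sigma_3=n/2-\sigma_1-\sigma_2<n/2$. By duality, \eqref{prod} follows from
\[
\iint\prod_{i=1}^3|\xi_i|^{-\sigma_i}f_i(\xi_i)\,d\xi_1d\xi_2\le C\prod_{i=1}^3\|f_i\|,
\qquad \xi_3=-\xi_1-\xi_2,\quad f_i\ge0 .
\]
By symmetry it is enough to integrate over $|\xi_1|\le|\xi_2|\le|\xi_3|$. There $|\xi_3|\le2|\xi_2|$, so the weight is at most $C|\xi_1|^{-\sigma_1}|\xi_2|^{\sigma_1-n/2}$. The Schwarz inequality bounds the integral by
\[
C\|f_1\|\,\|f_3\|\Big(\iint_{|\xi_1|\le|\xi_2|}|\xi_1|^{-2\sigma_1}|\xi_2|^{2\sigma_1-n}f_2(\xi_2)^2\,d\xi_1d\xi_2\Big)^{1/2}\le C\prod_{i=1}^3\|f_i\| .
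\]

The other two estimates are trivial for $\sigma=0$. For $0<\sigma<n/2$, let
\[
Q(f,h)(\xi)=\int(|\xi|+|\eta|)^\sigma\,|\hat f(\xi-\eta)|\,|\hat h(\eta)|\,d\eta .
\]
Bound $(|\xi|+|\eta|)^\sigma$ by $C|\eta|^\sigma+C|\xi-\eta|^\sigma$. Apply the Young inequality to the first term, and \eqref{prod} with exponents $(n/2-\sigma,\sigma)$ to the second. This yields $\|Q(f,h)\|\le C\|f\|_A\|\omega^\sigma h\|$. Hence \eqref{mult} holds for $\sigma>0$, and by duality for $\sigma<0$. Finally, in Fourier variables the kernel of $[\omega^\sigma,B_b]$ is a constant multiple of $(|\xi|^\sigma-|\eta|^\sigma)\,(\xi+\eta)\cdot\hat b(\xi-\eta)$, and
\[
\big||\xi|^\sigma-|\eta|^\sigma\big|\,|\xi+\eta|\le C|\xi-\eta|\,(|\xi|+|\eta|)^\sigma .
\]
Thus the left hand side of \eqref{comm} is at most $C\|Q(\nabla b,h)\|$.
\end{proof}

By \eqref{mult} and duality, $A$ also acts boundedly by multiplication on $H^\sigma$ for $|\sigma|<n/2$. In particular, for $0<\sigma<n/2$, $B_b$ maps $H^\sigma$ to $H^{\sigma-1}$ with norm at most $C(\|b\|_A+\|\nabla b\|_A)$. We shall use the following special cases of Lemma \ref{Lprod}:
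\begin{gather}
N_0(\bar vw)+N_1(\bar vw)+N_1(\bar v\nabla w)\le C\|v\|_{H^\rho}\|w\|_{H^\rho},\label{dens}\\
N_1(m\nabla f)\le C\|f\|_A\,N_0(m),\label{grad}\\
N_k(fm)\le C\|f\|_A\,N_k(m)\qquad(k=0,1).\label{Nmult}
\end{gather}
Indeed \eqref{dens} is \eqref{prod} with exponents $(r,r)$, $(r-\frac12,r-\frac12)$ and $(r,r-1)$, and \eqref{grad} is \eqref{prod} with exponents $(2r-\frac n2,\frac n2-1)$, while \eqref{Nmult} is \eqref{mult}. All these exponents are allowed because $1/2<r<n/2$.

We next estimate the potential created by a density.

\begin{lemma}\label{LG}
For $m\in L^1$,
\begin{align}
\|\nabla^k\chi_LGm\|_A&\le Ct^{-\theta}N_{2-k}(m) &&(k=0,2),\label{GL}\\
\|\nabla^k\chi_SGm\|_A&\le Ct^{1-k/2-\theta}N_0(m) &&(k=0,1),\label{GS}\\
\|\nabla^kGm\|_A&\le C\big(\|m\|_1+N_0(m)\big) &&(k=0,1).\label{G}
\end{align}
\end{lemma}

\begin{proof}
The Schwarz inequality gives $\|f\|_A\le C\lambda^\alpha\|\omega^{n/2-\alpha}f\|$ if $\alpha>0$ and $\hat f$ is supported in $|\xi|\le\lambda$, or if $\alpha<0$ and $\hat f$ is supported in $|\xi|\ge\lambda$. Since $G$ is a constant multiple of $\omega^{\gamma-n}$,
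\[
\|\omega^{n/2-\alpha}\nabla^kGm\|\le CN_l(m)\qquad\text{for }\alpha=k+l+\gamma-2r .
\]
For \eqref{GL} take $l=2-k$ and $\lambda=2t^{-1/2}$, so that $\alpha=2\theta>0$. For \eqref{GS} take $l=0$ and $\lambda=t^{-1/2}$, so that $\alpha=k-2+2\theta<0$. For \eqref{G}, combine \eqref{GS} at $t=1$ with the bound $|\widehat{Gm}(\xi)|\le C|\xi|^{\gamma-n}\|m\|_1$ on $|\xi|\le2$.
\end{proof}

The next lemma is the main point of the proof.

\begin{lemma}\label{Lkey}
Let $m\in\cC([0,T],L^1)$ satisfy $m(0)=0$ and $\partial_tm=\nabla\cdot(bm+j)$ in $(0,T)$. Assume that for $0<t\le T$
\[
\|b\|_A\le R\,t^{\gamma-1},\qquad N_0(m)+N_1(m)\le M,\qquad N_1(j)\le M\,t^{2\gamma-1}.
\]
Then $N_2(m(T))\le C(1+R^2)\,M\,T^{2\gamma}$.
\end{lemma}

\begin{proof}
Let $y=\sup_{t\le T}N_2(m(t))$. Integrating the equation and using \eqref{interp} and \eqref{Nmult}, we get
\[
y\le\int_0^T\big(CR\,t^{\gamma-1}N_1(m(t))+M\,t^{2\gamma-1}\big)\,dt .
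\]
In particular $y$ is finite. Since $N_1(m)\le(My)^{1/2}$ by \eqref{interp}, it follows that
\[
y\le CR\,T^\gamma(My)^{1/2}+CM\,T^{2\gamma}\le y/2+C(1+R^2)\,M\,T^{2\gamma}.\qedhere
\]
\end{proof}

\section{The linear Cauchy problem and the phase}

To treat $v_a$ and $v$ together, we study the equation
\begin{equation}\label{lin}
\partial_tv=\tfrac{i\varepsilon}2\Delta v+B_bv-iVv+h,
\end{equation}
where $\varepsilon\in\{0,1\}$, and where $b$ and $V$ are always real. We begin with the conservation of mass. Let $J(v)=\im\bar v\nabla v$.

\begin{lemma}\label{Lcons}
Let $b,\nabla b,V\in L^1_{loc}((0,T],A)$, and let $v\in\cC([0,T],H^\rho)$ solve \eqref{lin} in $(0,T)$ with $h=0$. Then $\|v(t)\|$ is constant and
\begin{equation}\label{cons}
\partial_t|v|^2=\nabla\cdot\big(b|v|^2-\varepsilon J(v)\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $P_\lambda$ be the orthogonal projection on the frequencies $|\xi|\le\lambda$. Put $w=P_\lambda v$ and $z=B_bv-iVv\in L^1_{loc}((0,T],H^{-1/2})$. Then
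\[
\partial_t|w|^2=-\varepsilon\nabla\cdot J(w)+2\re\bar wP_\lambda z,\qquad
\partial_t\|w\|^2=2\re\langle w,z\rangle .
\]
Since $\rho>1/2$ and the product is continuous from $H^{1/2}\times H^{-1/2}$ to $\mathcal S'$, we may let $\lambda\to\infty$. It remains to note that $2\re\bar vz=\nabla\cdot(b|v|^2)$ and $\re\langle v,z\rangle=0$. At fixed time these identities are clear for $v\in\mathcal S$, and they extend to $v\in H^{1/2}$ by density.
\end{proof}

\begin{proposition}\label{Plin}
Let $I=[0,T]$, $b,\nabla b,V\in L^1(I,A)$, $h\in L^1(I,H^\rho)$ and $v_0\in H^\rho$. Then \eqref{lin} has a unique solution $v\in\cC(I,H^\rho)$ with $v(0)=v_0$, and
\begin{equation}\label{energy}
\|v(t)\|_{H^\rho}\le C\Big(\|v_0\|_{H^\rho}+\int_0^t\|h\|_{H^\rho}\Big)
\exp\Big(C\int_0^t\big(\|\nabla b\|_A+\|V\|_A\big)\Big).
\end{equation}
\end{proposition}

\begin{proof}
Uniqueness follows from Lemma \ref{Lcons}. By linearity and density, it suffices to construct a solution satisfying \eqref{energy} when $v_0\in H^{\rho'}$ and $h\in L^1(I,H^{\rho'})$, where $\rho<\rho'<n/2$.

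Apply $P_\lambda$ to the right hand side of \eqref{lin}. This gives a linear ordinary differential equation in $P_\lambda L^2$ with integrable coefficients. Let $w_\lambda$ be its solution with $w_\lambda(0)=P_\lambda v_0$. Since $i\Delta$ and $B_b$ are skew symmetric, \eqref{mult} and \eqref{comm} give for $0\le\sigma\le\rho'$
\begin{align*}
\tfrac12\partial_t\|\omega^\sigma w_\lambda\|^2
&=\re\big\langle\omega^\sigma w_\lambda,\ [\omega^\sigma,B_b]w_\lambda+\omega^\sigma(h-iVw_\lambda)\big\rangle\\
&\le C\big(\|\nabla b\|_A+\|V\|_A\big)\|\omega^\sigma w_\lambda\|^2+\|\omega^\sigma h\|\,\|\omega^\sigma w_\lambda\| .
\end{align*}
By the Gronwall lemma, $w_\lambda$ satisfies \eqref{energy} and its analogue in $H^{\rho'}$, uniformly in $\lambda$. Let $v$ be a weak-$*$ limit point of $w_\lambda$ in $L^\infty(I,H^{\rho'})$ as $\lambda\to\infty$. Testing against functions with compactly supported Fourier transform shows that $v$ solves the time integrated form of \eqref{lin} with initial value $v_0$. The right hand side of \eqref{lin} lies in $L^1(I,H^{\rho'-2})$. Hence $v\in\cC(I,H^{\rho'-2})$, and $v\in\cC(I,H^\rho)$ by interpolation. The bound \eqref{energy} passes to the weak limit.
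\end{proof}

We can now construct and estimate the phase, along the lines of \cite[Lemma 2.5]{GV2}. From here on $v_0\in H^\rho$ is fixed, $a_0=\|v_0\|_{H^\rho}$, and $K$ denotes constants which may also depend on $a_0$, but not on $t$ or $T$.

\begin{lemma}\label{Lphase}
The equations \eqref{phi0}--\eqref{phi} define a unique $v_a\in\cC([0,1],H^\rho)$ and real functions $\varphi_0,\varphi\in\cC^1((0,1],A)$ whose Fourier transforms are supported in $|\xi|\le4t^{-1/2}$. With $\psi=\varphi-\varphi_0$, one has
\begin{gather}
\|v_a\|_{H^\rho}\le K,\qquad \|\psi\|_A\le Kt^{2\gamma-1},\qquad \|\nabla\psi\|_A\le Kt^{2\gamma-1-\theta},\label{psi}\\
\|s_0\|_A+\|s\|_A\le\big(Ca_0^2+Kt^{\gamma-\theta}\big)t^{\gamma-1},\qquad \|\nabla s\|_A\le Kt^{\delta-1}.\label{s}
\end{gather}
\end{lemma}

\begin{proof}
Integrating \eqref{phi0} over $[t,1]$ and using \eqref{dens}, \eqref{G} and \eqref{GL}, we find
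\begin{equation}\label{s0}
\|s_0\|_A\le Ca_0^2\,t^{\gamma-1},\qquad \|\nabla s_0\|_A\le Ca_0^2\,t^{\gamma-1-\theta}.
\end{equation}
Both bounds are integrable, so Proposition \ref{Plin} with $\varepsilon=0$ gives $v_a$ and its estimate. The right hand sides of \eqref{phi0} and \eqref{phi} are continuous in $A$ for $t>0$ by \eqref{G}. Since we integrate over $[t,1]$, the frequencies of $\varphi_0(t)$ are at most $2t^{-1/2}$, and those of $\varphi(t)$ are therefore at most $4t^{-1/2}$.

By \eqref{cons}, $|v_a|^2-|v_0|^2=\nabla\cdot q$ with $q(t)=\int_0^ts_0|v_a|^2$. Hence
\[
\partial_t\psi=t^{\gamma-2}\,\nabla\cdot\chi_LGq+\tfrac12|s_0|^2,\qquad\psi(1)=0 .
\]
Here $\|q\|_1+N_0(q)\le Kt^\gamma$ by \eqref{dens}, \eqref{Nmult} and \eqref{s0}. Using \eqref{G}, \eqref{GL} and \eqref{s0}, we get
\[
\|\partial_t\psi\|_A\le Kt^{2\gamma-2},\qquad\|\nabla\partial_t\psi\|_A\le Kt^{2\gamma-2-\theta},
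\]
and \eqref{psi} follows because $2\gamma<1$. Finally, by the support property,
\[
\|\nabla^2\psi\|_A\le Ct^{-1/2}\|\nabla\psi\|_A\le Kt^{\delta-1+(1/2-\gamma)}\le Kt^{\delta-1}.
\]
Since $s=s_0+\nabla\psi$, these bounds together with \eqref{s0} and \eqref{param} give \eqref{s}.
\end{proof}

\section{The nonlinear problem at time zero}

Call $v$ \emph{admissible} if $v\in\cC([0,T],H^\rho)$, $v(0)=v_0$, and
\begin{equation}\label{linV}
\partial_tv=\tfrac i2\Delta v+B_sv-iVv
\end{equation}
in $(0,T)$ for some real $V\in L^1_{loc}((0,T],A)$. By \eqref{dens} and \eqref{G}, $W(v)\in\cC((0,T],A)$ for every $v\in\cC([0,T],H^\rho)$. In particular, every solution of \eqref{eqv} in $\cC([0,T],H^\rho)$ with initial value $v_0$ is admissible.

\begin{lemma}\label{LW}
Let $v$ and $w$ be admissible, with $H^\rho$ norms at most $a$ on $[0,T]$. Let $d(t)=\sup_{t'\le t}\|v(t')-w(t')\|_{H^\rho}$. Then, with $K$ depending also on $a$,
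\begin{equation}\label{West}
\|W(v)(t)\|_A\le Kt^{\delta-1},\qquad\|W(v)(t)-W(w)(t)\|_A\le Kt^{\delta-1}d(t).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{cons}, the function $m=|v|^2-|v_a|^2$ satisfies
\[
\partial_tm=\nabla\cdot(sm+j),\qquad j=|v_a|^2\nabla\psi-J(v),\qquad m(0)=0 .
\]
By \eqref{dens}, \eqref{grad} and \eqref{psi}, we have $N_0(m)+N_1(m)\le K$ and $N_1(j)\le K(t^{2\gamma-1}+1)\le Kt^{2\gamma-1}$. Since $\|s\|_A\le Kt^{\gamma-1}$, Lemma \ref{Lkey} on $[0,t]$ gives $N_2(m(t))\le Kt^{2\gamma}$. We insert this in \eqref{W} and use \eqref{GS}, \eqref{GL} and Lemma \ref{Lphase}:
\[
\|W(v)\|_A\le Ct^{\gamma-2-\theta}\big(tN_0(|v|^2)+N_2(m)\big)+C\|s+s_0\|_A\|\nabla\psi\|_A\le Kt^{3\gamma-2-\theta}=Kt^{\delta-1}.
\]

Next, $m=|v|^2-|w|^2$ satisfies the same equation with $j=J(w)-J(v)$. By \eqref{dens}, Lemma \ref{Lkey} applies on $[0,t]$ with $M=Kd(t)$. Therefore
\[
\|W(v)-W(w)\|_A=t^{\gamma-2}\|Gm\|_A\le Ct^{\gamma-2-\theta}\big(tN_0(m)+N_2(m)\big)\le Kt^{\delta-1}d(t).\qedhere
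\]
\end{proof}

\begin{proposition}\label{Pv}
For $T>0$ small enough, depending on $a_0$, the equation \eqref{eqv} has a unique solution $v\in\cC([0,T],H^\rho)$ with $v(0)=v_0$. It satisfies $\|v(t)\|_{H^\rho}\le Ca_0$.
\end{proposition}

\begin{proof}
By \eqref{s}, $s$ and $\nabla s$ belong to $L^1([0,1],A)$. Take $T$ so small that $\int_0^T\|\nabla s\|_A\le1$. Let $X$ be the Banach space of real elements of $L^1([0,T],A)$. For $V$ in its closed unit ball, let $v_V$ be the solution of \eqref{linV} with initial value $v_0$ given by Proposition \ref{Plin}. The difference $v_V-v_{V'}$ vanishes at $t=0$ and solves \eqref{lin} with $\varepsilon=1$, $b=s$ and $h=-i(V-V')v_{V'}$. Hence by \eqref{energy}
\[
\|v_V(t)\|_{H^\rho}\le Ca_0,\qquad\|v_V(t)-v_{V'}(t)\|_{H^\rho}\le Ca_0\|V-V'\|_X .
\]
Lemma \ref{LW} now gives
\[
\|W(v_V)\|_X\le KT^\delta,\qquad\|W(v_V)-W(v_{V'})\|_X\le KT^\delta\|V-V'\|_X .
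\]
If $KT^\delta\le1/2$, the map $V\mapsto W(v_V)$ is a contraction of the unit ball, and its fixed point yields a solution $v_V$ of \eqref{eqv}.

Let now $v,w\in\cC([0,T],H^\rho)$ be any two solutions with initial value $v_0$. They are admissible, so $W(v),W(w)\in X$ by Lemma \ref{LW}. Applying \eqref{energy} to $v-w$ as above, and then \eqref{West}, we obtain
\[
d(t)\le K\int_0^t\tau^{\delta-1}d(\tau)\,d\tau,
\]
with $K$ depending on the norms of $v$ and $w$. The Gronwall lemma gives $d=0$ on $[0,T]$.
\end{proof}

It remains to undo the changes of variables.

\begin{proof}[Proof of Proposition \ref{main}]
By Lemma \ref{Lphase}, $\varphi$ and all its space derivatives belong to $\cC^1((0,1],L^\infty)$. Thus the operators of multiplication by $e^{\pm i\varphi(t)}$ are bounded in every $H^\sigma$ and are $\cC^1$ in $t>0$. This justifies the substitution \eqref{gauge}: $u_c$ is a solution of \eqref{uc} in $\cC((0,T],H^\rho)$ if and only if $v$ is a solution of \eqref{eqv} in that space.

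Let $T_\infty=1/T$. The map $f\mapsto\overline{Ff}$ is an isometry of $H^\rho$ onto $FH^\rho$ which sends $v_0$ to $u_0$, and $U$ is a strongly continuous unitary group in $H^\rho$. By \eqref{inv}, the condition \eqref{class} therefore says exactly that $v\in\cC([0,T],H^\rho)$ and $v(0)=v_0$. Existence and uniqueness now follow from Proposition \ref{Pv}. In the same way $\widetilde u\in\cC([T_\infty,\infty),FH^\rho)$, and $\|\widetilde u(1/t)\|_{FH^\rho}=\|u_c(t)\|_{H^\rho}$.

We finally prove \eqref{growth}. Multiplication by $e^{-i\varphi}$ is unitary in $L^2$, and $\nabla(e^{-i\varphi}f)=e^{-i\varphi}(\nabla-is)f$. Since $A$ acts on $H^k$ for $0\le k\le[\rho]$, induction on $k$ gives
\[
\|e^{-i\varphi}f\|_{H^k}\le C(1+\|s\|_A)^k\|f\|_{H^k},\qquad k=0,1,\dots,[\rho]+1 .
\]
By interpolation the same holds with $\rho$ in place of $k$, so that
\[
\|u_c(t)\|_{H^\rho}\le Ca_0\big(1+\|s(t)\|_A\big)^\rho .
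\]
This settles the case $a_0=0$. If $a_0>0$, we choose $T$ so that in addition $KT^{\gamma-\theta}\le a_0^2$ in \eqref{s}. Then $\|s(t)\|_A\le Ca_0^2t^{\gamma-1}$ for $t\le T$, and \eqref{growth} follows.
\end{proof}

\end{document}
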